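\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\EG}{{\rm EG}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}

\title{Avoiding long Berge cycles: a short proof of the exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $r\ge 3$, $k\ge r+4$ and every $n$, F\"uredi, Kostochka and Luo found the largest size of an
$r$-uniform hypergraph on $n$ vertices whose Berge cycles are all shorter than $k$, together with
all extremal hypergraphs.

We give a short proof of their full theorem. It quotes only the theorems of K\H onig and Menger
and the LYM inequality, and it needs no stability argument.

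\medskip\noindent
{\bf Mathematics Subject Classification:} 05C65, 05C35, 05C38, 05D05.\\
{\bf Keywords:} Berge cycles, incidence graph, Erd\H os--Gallai theorem.
\end{abstract}

\section{Definitions, the incidence graph}

An {\em $r$-graph} $\cH$ on a finite vertex set $V$ is a family of $r$-subsets of $V$, called
edges. We write $|\cH|$ for the number of edges.

\begin{definition}
A {\bf Berge path} of length $\ell$ is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of distinct
{\bf base vertices} $v_i$ and distinct edges $e_i$ with $v_{i-1},v_i\in e_i$ for each $i$.
A {\bf Berge cycle} of length $\ell\ge2$ is defined in the same way, except that $v_\ell=v_0$.
\end{definition}

The {\em incidence graph} of $\cH$ is the bipartite graph with parts $V$ and $\cH$ in which $v$ is
joined to $e$ when $v\in e$. We call its vertices {\em nodes}. Its paths with both ends in $V$ are
exactly the Berge paths of $\cH$.

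The {\em blocks} of a graph are its maximal $2$-connected subgraphs and its bridges. They partition
the edge set, and they can be listed so that each has at most one vertex in common with the union
of the earlier ones. If the graph has $N$ vertices and $c$ components, then
$\sum_D(|V(D)|-1)=N-c$, the sum being over all blocks.

Throughout, a cycle or Berge cycle is {\em long} if its length is at least $k$, and the integers
$p\ge 0$ and $m$ are defined by
\[
 n=p(k-2)+m,\qquad 1\le m\le k-2 .
\]

\section{Graphs without long cycles}

Erd\H os and Gallai~\cite{EG} showed that a graph on $n$ vertices with no long cycle has at most
$(k-1)(n-1)/2$ edges. The exact maximum was found much later.

\begin{thm}[Kopylov~\cite{Kop}, Woodall~\cite{Woo}]\label{thm:graphs}
For $k\ge3$, the largest size of an $n$-vertex graph with no long cycle is
$p\binom{k-1}{2}+\binom m2$.
\end{thm}

It is attained by connected graphs whose blocks are $p$ copies of $K_{k-1}$ and, if $m>1$, one
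$K_m$. Luo~\cite{Luo} and Chakraborti and Chen~\cite{CC} treated the corresponding problem of
counting cliques. We use none of these bounds, but we do use Kopylov's method.

\section{Main result: Hypergraphs without long Berge cycles}

Write $\EG_r(n,k)$ for the largest size of an $r$-graph on $n$ vertices with no long Berge cycle.
F\"uredi, Kostochka and Luo~\cite{FKL1} proved that $\EG_r(n,k)\le\frac{n-1}{k-2}\binom{k-1}{r}$
for $k\ge r+3\ge6$. For $k\in\{r+1,r+2\}$ see Ergemlidze et al.~\cite{EGMSTZ}, and for $k\le r$
see~\cite{KL,GLSZ}. From now on $r\ge3$ and $k\ge r+4$ are fixed. Put
\[
 f(n)=f_r(n,k):=p\binom{k-1}{r}+
 \begin{cases} m-1 & \text{if } m\le r,\\[1mm] \binom mr & \text{if } m\ge r+1.\end{cases}
\]

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL2}]\label{thm:main}
Let $r\ge3$ and $k\ge r+4$. Every $r$-graph $\cH$ on $n$ vertices with no long Berge cycle has at
most $f(n)$ edges. It has exactly $f(n)$ edges if and only if it is given by
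Construction~{\rm\ref{con:1}} or Construction~{\rm\ref{con:2}}.
\end{thm}

The proof in~\cite{FKL2} passes from $\cH$ to an auxiliary graph with two kinds of edges (red and
blue below) and applies a theorem of Kopylov. The best bound for the auxiliary graph exceeds $f(n)$
when $3\le m\le r+1$. That gap is closed in~\cite{FKL2} by a stability argument, based on the
Kruskal--Katona theorem and a theorem on hamilton-connected graphs, followed by a case analysis of
the edges outside the large cliques. Cheng et al.~\cite{CGKMZ} met the same gap for Berge paths.

We keep the auxiliary graph and Kopylov's theorem, and prove both statements here. The rest is
replaced by three steps.
\begin{itemize}
\item We forbid a blue $K_{k-1}$ in the auxiliary graph. The bound then drops strictly below
$f(n)$, whatever $m$ is. So we need neither the extremal nor the nearly extremal auxiliary graphs.
\item The new bound has periodic differences, and their signs reduce the binomial estimates
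of~\cite[Section~7]{FKL2} to one short inequality.
\item We split $\cH$ along the blocks of its incidence graph, not those of the auxiliary graph. No
block with at least $k$ vertices gives a blue $K_{k-1}$, and a single count over the blocks yields
the bound and both extremal families.
\end{itemize}
Incidence graphs were applied to long Berge cycles in~\cite{KL}. Cut edges, and the fact that a
hamilton-connected $(k-1)$-set forms a block, play a part in both~\cite{EGMSTZ} and~\cite{FKL2}.

\medskip
{\em Plan of the paper.}
Section~\ref{sec:con} describes the extremal $r$-graphs, and Section~\ref{sec:tools} proves the two
known tools. The bound for the auxiliary graph is stated in Section~\ref{sec:rb}.
Section~\ref{sec:ineq} contains all the arithmetic, and Section~\ref{sec:proof} completes the proofs.

\section{Constructions}\label{sec:con}

Let $|V|=n$. Nonempty subsets $V_1,\dots,V_j$ of $V$ form a {\em forest} if each meets the union of
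the earlier ones in at most one vertex. Let $U$ be the graph on $V$ in which two vertices are
adjacent when some $V_i$ contains both. By induction on $j$, the graph $U$ has $n-\sum(|V_i|-1)$
components, and each of its cycles lies inside one $V_i$. The following are the constructions
of~\cite{FKL2}.

\begin{const}\label{con:1}
Let $m\ge r+1$. Take a forest consisting, in any order, of $p$ sets of size $k-1$ and one set of
size $m$. (Then $U$ is connected, so each set after the first meets the union of the earlier ones
in exactly one vertex.) The edges are all $r$-subsets of these sets.
\end{const}

\begin{const}\label{con:2}
Let $m\le r$. Take a forest of $p$ sets $V_i$ of size $k-1$, and all $r$-subsets of these sets.
Choose a tree $T$ whose vertices are the $m$ components of $U$. For each edge $CC'$ of $T$ add one
$r$-set $A\cup A'$, where $A\subseteq C$ and $A'\subseteq C'$ are nonempty, and each of them is a
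single vertex or a subset of some $V_i$.
\end{const}

Both constructions have $f(n)$ edges. In the second, $A\cup A'$ is the only edge joining the two
sides of $CC'$ in $T$, so no Berge cycle uses it to pass between $A$ and $A'$. Thus in both
constructions consecutive base vertices of a Berge cycle are adjacent in $U$, and there is no long
Berge cycle. For $p\ge1$ a suitable $T$ exists, for example a star centred at the component
containing $V_1$. Hence $\EG_r(n,k)\ge f(n)$ for all $n\ge k-1$.

\section{Representative pairs, Kopylov's theorem}\label{sec:tools}

A {\em red-blue graph} is a graph with every edge coloured red or blue. Its {\em weight} $w(G)$ is
the number of red edges plus the number of blue copies of $K_r$. The next lemma is due,
independently, to F\"uredi, Kostochka and Luo~\cite{FKL1} and to Gerbner, Methuku and
Palmer~\cite{GMP}.

\begin{lem}\label{lem:rb}
For every $r$-graph $\cH$ on $V$ there are a red-blue graph $G$ on $V$ with $w(G)\ge|\cH|$ and an
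injection $\varphi:E(G)\to\cH$ such that $x,y\in\varphi(xy)$ for every edge $xy$, and $\varphi(xy)$
spans a clique of $G$ whenever $xy$ is blue.
\end{lem}

\begin{proof}
Form a bipartite graph by joining each pair in $V$ to the members of $\cH$ containing it. By
K\H onig's theorem it has a matching $\varphi$ and a vertex cover of the same size. Let the cover
consist of a family $\cA\subseteq\cH$ and a set $B$ of pairs. Every element of the cover is matched,
and its partner is outside the cover. Let $G$ consist of the matched pairs, with those in $B$ blue
and the others red. There are $|\cA|$ red edges. Each member of $\cH\setminus\cA$ has all its pairs
in $B$, so it spans a blue $K_r$. Finally, $\varphi$ maps blue edges into $\cH\setminus\cA$.
\end{proof}

The other tool comes from Kopylov~\cite{Kop}, and we follow his method. We use Menger's theorem in
its augmenting form (see~\cite{BGH}, or the second proof of Theorem~3.3.1 in~\cite{Die}). Here an
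$X$--$Y$ path meets $X$ only in its first vertex and $Y$ only in its last; it may be a single vertex.
\begin{quote}
If $X,Y$ are sets of at least two vertices in a $2$-connected graph and $Q$ is an $X$--$Y$ path,
then there are two disjoint $X$--$Y$ paths whose ends include both ends of $Q$.
\end{quote}

\begin{lem}\label{lem:path}
Let $G$ be a $2$-connected graph with no long cycle, and let $P=v_1\dots v_\ell$ be a path in $G$
with $\ell\ge k$. If $v_1$ and $v_\ell$ have $d$ and $d'$ neighbours on $P$, then $d+d'\le k-1$.
\end{lem}

\begin{proof}
Note that $v_1v_\ell\notin E(G)$. It suffices to find a cycle with at least $d+d'$ vertices.

Suppose first that $v_iv_\ell$ and $v_1v_j$ are edges for some $i<j$, and take $j-i$ minimal. The
cycle $v_1\dots v_iv_\ell v_{\ell-1}\dots v_jv_1$ is not long, so $j-i\ge2$. Hence $v_\ell$, its $d'$
neighbours on $P$, and the predecessors of the $d$ neighbours of $v_1$ on $P$ are all distinct. By
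minimality, the cycle contains all of these vertices except $v_{j-1}$.

Otherwise the last neighbour $v_i$ of $v_1$ and the first neighbour $v_j$ of $v_\ell$ satisfy
$i\le j$. Put $X=\{v_1,\dots,v_i\}$, $Y=\{v_j,\dots,v_\ell\}$ and $Q=v_i\dots v_j$. We obtain two
disjoint $X$--$Y$ paths with ends $v_s,v_i$ in $X$ and $v_j,v_t$ in $Y$, where $s<i$ and $t>j$. If
$v_{s'}$ is the first neighbour of $v_1$ after $v_s$, then the path
$v_sv_{s-1}\dots v_1v_{s'}v_{s'+1}\dots v_i$ lies in $X$ and has at least $d+1$ vertices. Likewise
$Y$ contains a path from $v_t$ to $v_j$ with at least $d'+1$ vertices. The four paths form a cycle
with at least $d+d'+1$ vertices, because $|X\cap Y|\le1$.
\end{proof}

\begin{lem}\label{lem:kop}
Let $G$ be a $2$-connected graph with at least $k$ vertices and no long cycle. For some integer $a$
with $2\le a\le(k-1)/2$, one can reduce $G$ to $k-a$ vertices by repeatedly deleting a vertex whose
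current degree is at most $a$.
\end{lem}

\begin{proof}
After adding edges, we may assume that any two nonadjacent vertices are joined by a path with at
least $k$ vertices. Write $\delta$ for the minimum degree. If a vertex of a subgraph $A$ and a
different vertex of a subgraph $B$ are nonadjacent in $G$, then
\begin{equation}\label{eq:AB}
 \delta(A)+\delta(B)\le k-1 .
\end{equation}
Indeed, take a longest path of $G$ that starts in $A$ and ends in $B$. It has at least $k$ vertices.
It contains all neighbours in $A$ of its first vertex and all neighbours in $B$ of its last, so
Lemma~\ref{lem:path} applies.

The graph $G$ is not complete. Repeatedly delete a vertex of minimum degree, stopping as soon as the
remaining graph $S$ is complete. Let $a$ be the largest degree of a vertex at its deletion, and let
$A$ be the graph just before such a deletion. Then $\delta(A)=a\ge\delta(G)\ge2$. The last deleted
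vertex lies in $A$ and has a non-neighbour in $S\subseteq A$. So \eqref{eq:AB} holds for $B=A$ and for
$B=S$, which gives $2a\le k-1$ and $|V(S)|\le k-a$. Now stop the deletions when $k-a$ vertices remain.
\end{proof}

\section{Red-blue graphs without a large blue clique}\label{sec:rb}

Define
\[
 h(n):=p\left(\binom{k-1}{r}-\binom r2\right)+\max\left\{\binom m2,\binom mr\right\}.
\]
This is the bound $f_r^+(n,k)$ of~\cite{FKL2} lowered by $p\binom r2$. (A single saving of $\binom r2$
appears there for $2$-connected graphs on at least $k$ vertices.)

\begin{thm}\label{thm:rb}
If a red-blue graph $G$ on $n\ge1$ vertices has no long cycle and no blue $K_{k-1}$, then
$w(G)\le h(n)$.
\end{thm}

The maximum in the definition of $h$ equals $\binom m2$ for $m\le r+2$ and $\binom mr$ for $m\ge r+2$.
It therefore exceeds $f(m)$ by $\binom{m-1}2$ if $m\le r$, by $\binom r2-1$ if $m=r+1$, and by $0$
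otherwise. Each of these is less than $\binom r2$, so
\begin{equation}\label{eq:hf}
 h(n)<f(n)\qquad\text{for all } n\ge k-1 .
\end{equation}

\noindent{\bf Remark.}\quad
Theorem~\ref{thm:rb} fails for $k=r+3$, since a red $K_{k-1}$ then has weight $\binom{k-1}r$. We do
not address the conjecture of~\cite{FKL2} that Theorem~\ref{thm:main} extends to this case.

\section{Inequalities}\label{sec:ineq}

Put $g(d):=\max\{d,\binom d{r-1}\}$. This function is strictly increasing, with $g(d)=d$ for $d\le r$
and $g(d)=\binom d{r-1}$ for $d\ge r$.

Write $\Delta F(d)=F(d+1)-F(d)$. We have $f(1)=h(1)=0$, and $\Delta f$ and $\Delta h$ have period
$k-2$. For $1\le d\le k-2$,
\[
 \Delta f(d)=\begin{cases}1&\text{if } d<r,\\[1mm] 2&\text{if } d=r,\\[1mm]
   \binom d{r-1}&\text{if } d>r,\end{cases}
 \qquad
 \Delta h(d)=\begin{cases}d&\text{if } d\le r+1,\\[1mm]
   \binom d{r-1}&\text{if } r+2\le d\le k-3,\\[1mm]
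   \binom{k-2}{r-1}-\binom r2&\text{if } d=k-2.\end{cases}
\]
It follows that
\begin{equation}\label{eq:inter}
 g(d-1)<\Delta h(d)\le g(d)\qquad\text{for } 1\le d\le k-2 .
\end{equation}
The only case to check is the left inequality for $d=k-2$. There the two sides differ by
$\binom{k-3}{r-2}-\binom r{r-2}$, which is positive because $k\ge r+4$.

\begin{lem}\label{lem:super}
For $F\in\{f,h\}$ and $x,y\ge1$ we have $F(x)+F(y)\le F(x+y-1)$. For $F=f$ the inequality is strict
if $2\le y\le x\le k-2$ and $x\ge r+1$.
\end{lem}

\begin{proof}
The function $\Delta F$ is nondecreasing on $\{1,\dots,k-2\}$; for $h$ this follows from
\eqref{eq:inter}. By periodicity, any $y-1$ consecutive values of $\Delta F$ therefore add up to at
least as much as the first $y-1$ values. That is, $F(x+y-1)-F(x)\ge F(y)$. Under the extra assumptions
$\Delta f(y-1)<\Delta f(x)$, so $f(x)+f(y)<f(x+1)+f(y-1)\le f(x+y-1)$.
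\end{proof}

\begin{lem}\label{lem:run}
If $2\le a\le(k-1)/2$ and $n\ge k-a$, then $h(k-a)+(n-k+a)\,g(a)\le h(n)$.
\end{lem}

\begin{proof}
We must show that the periodic sequence $\Delta h(d)-g(a)$, $d=k-a,k-a+1,\dots$, has nonnegative
partial sums. It is enough to consider its first period. By \eqref{eq:inter}, this consists of $a-1$
positive terms, then $a$ nonpositive terms, then $k-1-2a$ positive terms. So only the sum of the first
$2a-1$ terms needs checking. By Lemma~\ref{lem:super} this sum is at least $h(2a)-(2a-1)g(a)$.

If $a\le r$, then $\Delta h(d)\ge d$ for $1\le d\le 2a-1$ gives $h(2a)\ge\binom{2a}2=(2a-1)g(a)$.
If $a>r$, then $g(a)=\binom a{r-1}>\binom r2$, and
\[
 h(2a)\ge\binom{2a}r-\binom r2\ge 2a\binom a{r-1}-\binom r2>(2a-1)g(a).
\]
For the middle step, cut a $2a$-set into halves and count the $r$-subsets having exactly one point in
one of the halves. None is counted twice, as $r\ge3$.
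\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:rb} on red-blue graphs}

As in~\cite{FKL2}, deleting a vertex of degree at most $d$ lowers the weight by at most $g(d)$. Indeed,
if the vertex has $b$ blue edges, then the loss is at most $d-b+\binom b{r-1}$. This is convex in $b$,
so it is largest at $b=0$ or $b=d$. We use induction on $n$.

\medskip\noindent{\bf Case 1: $n\le k-2$.}
The red edges and the vertex sets of the blue copies of $K_r$ form an antichain. The LYM
inequality~\cite{Lub} states that $\sum 1/\binom n{|A|}\le1$, the sum being over the members $A$ of an
antichain on $n$ points. Hence $w(G)\le\max\{\binom n2,\binom nr\}=h(n)$.

\medskip\noindent{\bf Case 2: $n=k-1$.}
Since $G$ is not a blue clique, some vertex has degree at most $k-3$ after the removal of at most one
red edge. Deleting it and using \eqref{eq:inter}, we get $w(G)\le h(k-2)+g(k-3)+1\le h(k-1)$.

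\medskip\noindent{\bf Case 3: $n\ge k$.}
If $G$ is not $2$-connected, it is the union of two smaller induced subgraphs with exactly one common
vertex. Their weights add up to $w(G)$, and we finish by induction and Lemma~\ref{lem:super}. If $G$ is
$2$-connected, then Lemma~\ref{lem:kop}, Case~1 and Lemma~\ref{lem:run} give
$w(G)\le h(k-a)+(n-k+a)g(a)\le h(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}, the upper bound}

Let $\cH$ be an $r$-graph on an $n$-set $V$ with no long Berge cycle. Let $D_1,D_2,\dots$ be the blocks
of its incidence graph, listed so that each meets the union of the earlier ones in at most one node.
Let $V_i$ be the set of nodes of $D_i$ that belong to $V$, and put $n_i=|V_i|\ge1$.

For $e\in\cH$, let $b(e)$ be the number of blocks containing the node $e$. Call $e$ a {\em cut edge} if
$b(e)\ge2$, and let $q$ be the number of cut edges. Let $\cH_i$ consist of the edges that lie in $D_i$
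and in no other block. These are subsets of $V_i$, and $|\cH|=\sum|\cH_i|+q$.

\begin{lem}\label{lem:block}
For each $i$ we have $|\cH_i|\le f(n_i)$. In case of equality, either $n_i=1$, or $r+1\le n_i\le k-1$
and $\cH_i$ consists of all $r$-subsets of $V_i$.
\end{lem}

\begin{proof}
For $n_i\le k-1$ this follows from $|\cH_i|\le\binom{n_i}r$, since $\binom{n_i}r<n_i-1$ when
$2\le n_i\le r$. Suppose that $n_i\ge k$ and $|\cH_i|\ge f(n_i)$. Apply Lemma~\ref{lem:rb} to $\cH_i$
on $V_i$. The graph $G$ has no long cycle, as $\varphi$ would turn it into a long Berge cycle. By
\eqref{eq:hf} we have $w(G)>h(n_i)$, so by Theorem~\ref{thm:rb} some $(k-1)$-set $W$ spans a blue clique.

For distinct $x,y\in W$ we have $\varphi(xy)\subseteq W$. Otherwise a vertex outside $W$ is adjacent to
$x$ and $y$, and $G$ has a cycle of length $k$. Hence any two vertices of $W$ are joined by a Berge path
of length $k-2$ all of whose edges are subsets of $W$.

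Pick $z\in V_i\setminus W$. As $D_i$ is $2$-connected, Menger's theorem gives a path in $D_i$ through $z$
whose ends are distinct vertices $x,y\in W$ and which has no other node in $W$. This is a Berge path of
length at least $2$, and each of its edges contains a vertex outside $W$. Together with the Berge path
from $x$ to $y$ inside $W$, it forms a long Berge cycle, a contradiction.
\end{proof}

Let $c$ be the number of components of the incidence graph. This graph has $n+|\cH|$ nodes, so
$\sum_i(n_i-1)+\sum_e b(e)=n+|\cH|-c$. Hence
\begin{equation}\label{eq:nodes}
 \sum_i(n_i-1)+q\ \le\ \sum_i(n_i-1)+\sum_{e\in\cH}(b(e)-1)\ =\ n-c\ \le\ n-1 .
\end{equation}
Since $f(2)=1$ and $f$ is strictly increasing, Lemmas~\ref{lem:block} and~\ref{lem:super} give
\begin{equation}\label{eq:count}
 |\cH|\ \le\ \sum_i f(n_i)+q\,f(2)\ \le\ f\Bigl(1+\sum_i(n_i-1)+q\Bigr)\ \le\ f(n).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}, the extremal hypergraphs}

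We saw in Section~\ref{sec:con} that the constructions attain the bound. Conversely, let $|\cH|=f(n)$.
Then equality holds throughout \eqref{eq:count} and \eqref{eq:nodes}. In particular $c=1$, and every cut
edge lies in exactly two blocks. Drop the sets $V_i$ of size one, and call the others $V_1,\dots,V_j$,
keeping their order. They form a forest. By Lemma~\ref{lem:block}, each has between $r+1$ and $k-1$
vertices, and the edges of $\cH$ other than cut edges are exactly their $r$-subsets.

\medskip\noindent{\bf Case 1: some $V_i$ has at most $k-2$ vertices.}
By the strict part of Lemma~\ref{lem:super}, the sum $\sum_i f(n_i)+qf(2)$ in \eqref{eq:count} has no
second term $f(y)$ with $2\le y\le k-2$. So $q=0$ and the other $j-1$ sets have size $k-1$. Now
\eqref{eq:nodes} gives $p=j-1$ and $m=|V_i|\ge r+1$. This is Construction~\ref{con:1}.

\medskip\noindent{\bf Case 2: all of $V_1,\dots,V_j$ have $k-1$ vertices.}
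Then $n=j(k-2)+q+1$, so $f(n)=j\binom{k-1}r+f(q+1)$, while $|\cH|=j\binom{k-1}r+q$. Thus $f(q+1)=q$,
which forces $q+1\le r$ because $\Delta f\ge1$ and $\Delta f(r)=2$. Hence $p=j$ and $m=q+1\le r$.

The two blocks containing a cut edge split it into two nonempty parts, each a single vertex or a subset
of one of $V_1,\dots,V_j$. So a cut edge meets at most two components of the graph $U$ of this forest.
Since $c=1$, the $m-1$ cut edges connect the $m$ components of $U$, and therefore they form a tree on
them. This is Construction~\ref{con:2}, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
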